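\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thms}{Theorem}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Topology and the spherical two-piece property]{Homotopy types and fundamental groups of hypersurfaces with the spherical two-piece property}
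\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed submanifold of a Euclidean space has the spherical two-piece property if no round hypersphere or hyperplane cuts it into more than two pieces. Banchoff showed that only three closed surfaces can be embedded with this property. We show that in higher dimensions the topology is essentially arbitrary. Every finitely presented group is the fundamental group of a smooth closed hypersurface of $\R^6$ with the spherical two-piece property, and every finite connected complex is homotopy equivalent to a domain bounded by such a hypersurface in some dimension. More generally, every finite $k$-connected complex is realized by a domain with $k$-taut boundary. We also show that the finiteness theorem for taut $n$-manifolds extends to $k$-taut $n$-manifolds exactly when $n\le 2k+2$. The hypersurfaces are obtained by rotating a graph which is built from the squared distances to the faces of a polyhedron.
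\end{abstract}

\maketitle

%%%%%%%
\section{Introduction}

A closed connected smooth submanifold $M$ of a Euclidean space can be studied through its intersections with \emph{caps}, that is, closed balls, closed half-spaces and complements of open balls. Banchoff \cite{Ban70} introduced the \emph{spherical two-piece property} (STPP), which requires that $M\cap C$ be connected for every cap $C$. More generally $M$ is called \emph{$k$-taut} if for every cap $C$ the homomorphism
\begin{equation}\label{eq:inj}
\check H_i(M\cap C;\Z_2)\longrightarrow \check H_i(M;\Z_2)
\end{equation}
in \v{C}ech homology is injective for $i\le k$. It is called \emph{taut} (\cite{CW72}) if this holds for all $i$. Thus the STPP is the same as $0$-tautness. A basic problem is to find out which topologies these conditions allow.

For surfaces the STPP is equivalent to tautness, and the only possibilities are the sphere, the torus and the projective plane (\cite{Ban70}). In higher dimensions strong restrictions are known for taut submanifolds. Thorbergsson \cite{Tho88} found homological obstructions, which exclude for instance the lens spaces $L(p,q)$ with $p\ge3$. Pinkall and Thorbergsson \cite{PT89} showed that exactly seven closed $3$-manifolds admit taut embeddings. In a recent preprint Wiesendorf proved finiteness in every dimension:

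\begin{thms}[\cite{Wie26}]
For each $n$ there are only finitely many diffeomorphism types of closed connected $n$-manifolds which admit a taut embedding into some Euclidean space.
\end{thms}

Much less is known about the STPP itself. The work closest to ours is that of Curtin \cite{Cur91}, which we quote from the survey \cite[Section 1]{Cec26}. Curtin showed that the STPP does not imply tautness. For $d\ge1$ and $(d+1)(k+2)\le n+1$ he constructed substantial embeddings of $S^n$ into $S^{n+d}$ which are $k$-taut but not $(k+1)$-taut, and he also gave $k$-taut embeddings of manifolds other than spheres. To our knowledge it has remained unknown whether the STPP imposes any restriction on the fundamental group or, more generally, on the homotopy type in low degrees.

In this paper we show that it imposes none. The difficulty is that the STPP is not an open condition. A sphere which touches $M$ and lies locally on one side of it must lie on that side globally, and this is destroyed by a generic perturbation. Hence one cannot approximate a given manifold, or round off the corners of a piecewise smooth example, in an arbitrary way. We construct hypersurfaces which have a local rotational symmetry at every point, where the axis of the symmetry is allowed to change along the faces of a polyhedron.

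Our main result is the following (Theorem \ref{thm:homotopy}). Here $0$-connected means nonempty and connected.

\begin{thmI}
Let $k\ge0$ and let $X$ be a finite $k$-connected simplicial complex. Then there is an integer $N$ such that for every $n\ge N+k+1$ there exists a compact smooth domain $D\subset\R^{n+1}$ with the following properties:
\begin{enumerate}
\item $\partial D$ is $k$-taut and is not taut,
\item $D$ is simple homotopy equivalent to $X$,
\item $\pi_i(\partial D)\to\pi_i(D)$ is an isomorphism for $i\le n-N$.
\end{enumerate}
\end{thmI}

As a consequence, for a closed connected smooth manifold $X$ and all large $j$, the product $X\times S^j$ is diffeomorphic to a Euclidean hypersurface with the STPP if and only if $X$ is stably parallelizable (Corollary \ref{cor:product}). So after this stabilization the STPP adds nothing to the condition of being a hypersurface.

For the fundamental group a fixed dimension is enough (Theorem \ref{thm:group}):

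\begin{thmII}
For each $n\ge5$, every finitely presented group is the fundamental group of a smooth closed hypersurface of $\R^{n+1}$ with the STPP.
\end{thmII}

We also determine the range in which the finiteness theorem survives (Theorem \ref{thm:finite}):

\begin{thmIII}
The closed connected $n$-manifolds which admit a $k$-taut embedding into some Euclidean space form finitely many diffeomorphism types if and only if $n\le 2k+2$.
\end{thmIII}

The ``if'' part of Theorem III is Wiesendorf's theorem combined with a standard duality argument. This is the only place where \cite{Wie26} is used.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts from Morse theory and PL topology. In Section \ref{sec:rotation} we introduce admissible functions and show that they give rise to $k$-taut hypersurfaces. In Section \ref{sec:polyhedra} we associate an admissible function to any polyhedron of codimension at least $k+2$, and in Section \ref{sec:exterior} we identify its domain with the exterior of the polyhedron. Theorem I is proved in Section \ref{sec:homotopy}. In Section \ref{sec:fixed} we prove Theorems II and III and mention the cases which remain open.

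%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Let $M$ be a nonempty closed smooth submanifold of $\R^l$. For $q\in\R^l$ we set $L_q(p):=|p-q|^2$ and regard $L_q$ as a function on $M$. The \emph{index} (resp.\ \emph{coindex}) of a possibly degenerate critical point is the number of negative (resp.\ positive) eigenvalues of the Hessian.

Every cap has the form $\{\ell\le0\}$, where $\ell(p)=a|p|^2+\langle b,p\rangle+c$. We call such a function \emph{generic} if $a\ne0$ and $\ell|_M$ is a Morse function which has $0$ as a regular value and attains its minimum and its maximum at one point each. Generic functions are dense. Indeed $L_q$ is a Morse function for almost all $q$. Moreover the concave function $q\mapsto\min_M(L_q-|q|^2)$ and the convex function $q\mapsto\max_M(L_q-|q|^2)$ are differentiable almost everywhere, and at a point of differentiability the extremum is attained only once.

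Thus for any $\ell$ we can choose generic $\ell_j$ with $\ell-2^{-j}<\ell_j<\ell-2^{-j-1}$ on $M$. The sets $M\cap\{\ell_j\le0\}$ decrease to $M\cap\{\ell\le0\}$. By the continuity of \v{C}ech homology it therefore suffices to check the injectivity of \eqref{eq:inj} for generic caps.

\begin{lem}\label{lem:morse}
Suppose that for every $q$, each critical point of $L_q$ of index at most $k$ is a global minimum and each critical point of coindex at most $k$ is a global maximum. Then $M$ is connected and $k$-taut.
\end{lem}

\begin{proof}
A generic $\ell$ is of the form $aL_q+\mathrm{const}$. Hence $\ell|_M$ has exactly one critical point of index $0$ and none of index $1,\dots,k$. By Morse theory $M$ is $k$-connected, and $M\cap\{\ell\le0\}$ is empty or $k$-connected. Thus \eqref{eq:inj} is injective for $i\le k$.
\end{proof}

The next lemma is the usual duality argument in the theory of tight and taut submanifolds.

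\begin{lem}\label{lem:duality}
If $M$ is $k$-taut and $n:=\dim M\le2k+2$, then $M$ is taut.
\end{lem}

\begin{proof}
Let $\ell$ be generic and let $\partial_i\colon C_i\to C_{i-1}$ be a Morse complex of $\ell|_M$ over $\Z_2$. The $i$-th homology of every regular sublevel set injects into that of $M$ if and only if $\partial_{i+1}=0$. The ``if'' part is clear. If $\partial_{i+1}\ne0$, take a critical point $c$ of lowest level with $\partial_{i+1}c\ne0$. Then $\partial_{i+1}c$ represents a nonzero class just below this level, and this class vanishes in $M$.

Hence $\partial_i=0$ for $i\le k+1$. The Morse complex of $-\ell$ is the transposed complex, so also $\partial_i=0$ for $i\ge n-k$. Since $n-k\le k+2$, all $\partial_i$ vanish.
\end{proof}

For PL topology we refer to \cite{RS72}. The \emph{exterior} $E(Y)$ of a compact polyhedron $Y$ in $S^N=\R^N\cup\{\infty\}$ is the complement of the interior of a regular neighborhood of $Y$. It is unique up to PL homeomorphism. We will use two facts from \cite[Chapter 3]{RS72}. First, if $f\colon S^N\to[0,\infty)$ is PL, then $\{f\le\varepsilon\}$ is a regular neighborhood of $\{f=0\}$ for small $\varepsilon>0$. Second, if $Z$ collapses to $Y$, then a regular neighborhood of $Z$ is also one of $Y$. We will also use Chapman's theorem \cite{Cha74} that a homeomorphism between compact polyhedra is a simple homotopy equivalence.

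%%%%%%%
\section{Distance functions on hypersurfaces of rotation}\label{sec:rotation}

In this section we give a condition on a function $\varphi$ under which the hypersurface $|y|^2=\delta\varphi(x)$ is $k$-taut for small $\delta>0$. Rotation is one of the standard constructions of Dupin and taut hypersurfaces (\cite{Pin85}). Here the profile will be neither Dupin nor taut.

Let $\varphi$ be a smooth function on an open subset $U$ of $\R^N$. For $x,x'\in U$ we write
\begin{equation*}
\Theta_\varphi(x,x'):=\varphi(x')-\varphi(x)-d\varphi_x(x'-x).
\end{equation*}

\begin{defi}\label{def:adm}
We call $\varphi$ \emph{$k$-admissible} with \emph{domain} $K:=\{x\in U\mid\varphi(x)\ge0\}$ if $K$ is nonempty and compact, $0$ is a regular value of $\varphi$, and for each $x\in K$ there exist $\alpha\in\R$ and a subspace $V\subset\ker d\varphi_x$ with $\dim V\ge k+1$ such that
\begin{enumerate}
\item $\Theta_\varphi(x,x')\le\alpha|x'-x|^2$ for all $x'\in K$,
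\item $\Hess\varphi_x(v,v)=2\alpha|v|^2$ for all $v\in V$.
\end{enumerate}
\end{defi}

For such $\varphi$, an integer $m\ge k+2$ and $\delta>0$ we set
\begin{equation}\label{eq:M}
D:=\{(x,y)\in K\times\R^m\mid |y|^2\le\delta\varphi(x)\},\qquad M:=\partial D.
\end{equation}
Since $0$ is a regular value of $\varphi$, the set $M=\{|y|^2=\delta\varphi(x)\}$ is a smooth closed hypersurface of $\R^{N+m}$. Over each $x\in\Int K$ it has a fiber $S_x$, which is a round $(m-1)$-sphere. Each $S_x$ is null-homotopic in $M$, because it shrinks to a point when $x$ moves along a segment to $\partial K$.

The proof of the following theorem extends an argument known for quadratic functions on a sphere, where a multiple smallest eigenvalue excludes local minima which are not global (\cite{Mar94}).

\begin{thm}\label{thm:rotation}
Let $\varphi$ be $k$-admissible and $m\ge k+2$. For all sufficiently small $\delta>0$ the hypersurface $M$ is connected and $k$-taut, and it is not $(m-1)$-taut.
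\end{thm}

\begin{proof}
The quotient $\Theta_\varphi(x,x')/|x'-x|^2$ is bounded for distinct $x,x'\in K$, by Taylor's theorem near the diagonal and by compactness elsewhere. Also $\delta\varphi$ is $k$-admissible for every $\delta>0$. Replacing $\varphi$ by $\delta\varphi$ with $\delta$ small, we may assume that $\delta=1$ and that
\begin{equation}\label{eq:lower}
\Theta_\varphi(x,x')\ge-\tfrac12|x'-x|^2\qquad\text{for } x,x'\in K.
\end{equation}

Set $F(x,y):=|y|^2-\varphi(x)$. A point $p=(x,y)\in M$ is critical for $L_q$ if and only if $2(p-q)=\lambda\nabla F(p)$ for some $\lambda\in\R$. For $p'=(x',y')\in M$ the equality $F(p')=F(p)$ gives
\begin{equation*}
dF_p(p'-p)=\Theta_\varphi(x,x')-|y'-y|^2.
\end{equation*}
Since $L_q(p')-L_q(p)=|p'-p|^2+\lambda\,dF_p(p'-p)$, we obtain
\begin{equation}\label{eq:difference}
L_q(p')-L_q(p)=|x'-x|^2+\lambda\,\Theta_\varphi(x,x')+(1-\lambda)|y'-y|^2 .
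\end{equation}
The Hessian of $L_q|_M$ at $p$ is the restriction to $T_pM$ of the Hessian of $L_q-\lambda F$, namely
\begin{equation*}
(v,w)\longmapsto 2|v|^2+\lambda\Hess\varphi_x(v,v)+2(1-\lambda)|w|^2 .
\end{equation*}
Take $\alpha$ and $V$ at $x$ as in Definition \ref{def:adm}. The subspaces $V\times\{0\}$ and $\{0\}\times y^\perp$ are contained in $T_pM$, and both have dimension at least $k+1$. On them the Hessian is
\begin{equation}\label{eq:two}
2(1+\lambda\alpha)|v|^2\qquad\text{and}\qquad 2(1-\lambda)|w|^2
\end{equation}
respectively.

Suppose that the index of $p$ is at most $k$. By \eqref{eq:two} we have $1+\lambda\alpha\ge0$ and $\lambda\le1$. If $\lambda\ge0$, then \eqref{eq:difference} is nonnegative by \eqref{eq:lower}. If $\lambda<0$, then Definition \ref{def:adm} (i) gives
\begin{equation*}
L_q(p')-L_q(p)\ge(1+\lambda\alpha)|x'-x|^2+(1-\lambda)|y'-y|^2\ge0 .
\end{equation*}
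In both cases $p$ is a global minimum.

Suppose that the coindex of $p$ is at most $k$. Then $1+\lambda\alpha\le0$ and $\lambda\ge1$, and Definition \ref{def:adm} (i) gives
\begin{equation*}
L_q(p')-L_q(p)\le(1+\lambda\alpha)|x'-x|^2+(1-\lambda)|y'-y|^2\le0 .
\end{equation*}
Thus $p$ is a global maximum. By Lemma \ref{lem:morse}, $M$ is connected and $k$-taut.

Finally take $p=(x,y)\in M$ with $y\ne0$ and set $q:=p-\frac12\nabla F(p)$, so that $\lambda=1$. By \eqref{eq:lower} and \eqref{eq:difference} the closed ball with center $q$ and radius $|p-q|$ meets $M$ exactly in $S_x$. Since $S_x$ is null-homotopic in $M$, the map \eqref{eq:inj} is not injective for $i=m-1$.
\end{proof}

In particular $K$ is connected. The topology of $M$ is related to that of $K$ as follows.

\begin{lem}\label{lem:topology}
The domain $D$ is diffeomorphic to $K\times D^m$ with its corners rounded. The inclusion $M\to D$ induces isomorphisms on $\pi_i$ for $i\le m-1$.
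\end{lem}

\begin{proof}
Choose a small $t>0$ such that $[0,t]$ contains no critical value of $\varphi|_K$, and set
\begin{equation*}
D':=\{\varphi\ge t\}\times\{|y|^2\le\delta t/2\}\subset\Int D .
\end{equation*}
The vector field $(\nabla\varphi,-y)$ points strictly inward along $\partial D$ and along both faces of $\partial D'$. The derivative of $|y|^2-\delta\varphi(x)$ along it is negative on $D\setminus\Int D'$. Hence its flow makes $D\setminus\Int D'$ a collar. Since $\{\varphi\ge t\}$ is diffeomorphic to $K$, the first assertion follows.

The projection $D\to K$ is a homotopy equivalence. Its restriction $M\to K$ has the continuous section $x\mapsto(x,\sqrt{\delta\varphi(x)}\,e)$, where $e\in\R^m$ is a unit vector. So it suffices to show that this section is surjective on $\pi_i$ for $i\le m-1$. The submanifold $M\cap\{y=0\}$ has codimension $m$ in $M$, and its complement is $\Int K\times S^{m-1}$. By general position the map
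\begin{equation*}
\pi_i(\Int K)\times\pi_i(S^{m-1})\longrightarrow\pi_i(M)
\end{equation*}
is surjective for $i\le m-1$. The second factor maps trivially because the fibers $S_x$ are null-homotopic in $M$.
\end{proof}

\begin{example}\label{ex:cheese}
Let $N\ge k+2$ and take $p_1,\dots,p_r\in\R^N$ with mutual distances greater than $3$. Set
\begin{equation*}
u_i(x):=|x-p_i|^2-1\quad(1\le i\le r),\qquad u_0(x):=R^2-|x|^2,
\end{equation*}
where $R$ is so large that the $r+1$ sets $\{u_i\le1\}$ are disjoint. Let $g$ be a smooth concave nondecreasing function with $g(t)=t$ for $t\le\frac12$ which is constant for $t\ge1$. Then $\varphi:=g(\min_iu_i)$ is $k$-admissible.

Indeed, let $u_i$ attain the minimum at $x$. Then $\varphi\le g\circ u_i$ everywhere, with equality near $x$. By the concavity of $g$, Definition \ref{def:adm} holds with $V=\ker(du_i)_x$ and $\alpha=\pm g'(u_i(x))$, where the minus sign is taken for $i=0$. The domain $K$ is a ball with $r$ round holes. For $N=2$ this is a ``Swiss cheese'', one of the plane sets with the STPP (\cite{Ban70}, \cite{Kui84}).
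\end{example}

%%%%%%%
\section{Admissible functions associated to polyhedra}\label{sec:polyhedra}

In this section we replace the points $p_i$ of Example \ref{ex:cheese} by an arbitrary polyhedron of codimension at least $k+2$.

Let $N\ge k+3$ and let $Y$ be a nonempty finite simplicial complex in $\R^N$ with $\dim Y\le N-k-2$. We write $x=(x_1,z)\in\R\times\R^{N-1}$. After a translation we may assume that $0$ is a vertex of $Y$ and that $Y\subset\{x_1\le0\}$. Consider the ray
\begin{equation*}
\rho:=\{(x_1,0)\mid x_1\ge0\},
\end{equation*}
which joins $Y$ to $\infty$. By a \emph{cell} we mean $\rho$ or a closed simplex of $Y$. Each cell is a closed convex set of dimension at most $N-k-2$. The intersection of two cells is empty or a common face, and every face of a cell is a cell. We denote by $d_\sigma(x)$ the distance from $x$ to a cell $\sigma$ and by $x_\sigma$ the point of $\sigma$ nearest to $x$. The function $d_\sigma^2$ is of class $C^1$.

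Given positive numbers $b_0,\dots,b_{N-k-2}$, we put $b_\sigma:=b_{\dim\sigma}$ and
\begin{equation*}
\mathcal S(x):=\{\sigma\mid d_\sigma(x)^2\le2b_\sigma\}.
\end{equation*}

\begin{lem}\label{lem:scales}
The numbers $b_i$ can be chosen so that $2b_0<1$, $2b_i<b_{i-1}$ for $i\ge1$, and the following holds for every $x\in\R^N$. If $\sigma,\tau\in\mathcal S(x)$ and neither contains the other, then $\sigma\cap\tau\neq\emptyset$ and $d_{\sigma\cap\tau}(x)^2<b_{\sigma\cap\tau}$.
\end{lem}

\begin{proof}
We choose $b_0,b_1,\dots$ in this order. Let $\sigma,\tau$ be cells, neither containing the other, with $i=\dim\sigma\le\dim\tau$. At least one of them is compact. Hence the sets $\{d_\sigma^2\le2b\}\cap\{d_\tau^2\le2b\}$ are compact, and they decrease to $\sigma\cap\tau$ as $b\to0$. If $\sigma\cap\tau=\emptyset$, they are empty for small $b$. Otherwise $\dim(\sigma\cap\tau)<i$, so $b_{\sigma\cap\tau}$ has already been chosen, and for small $b$ they lie in $\{d_{\sigma\cap\tau}^2<b_{\sigma\cap\tau}\}$. We take $b_i$ small enough for these finitely many pairs and for the stated inequality. Since $b_\tau\le b_\sigma=b_i$, the assertion follows.
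\end{proof}

We fix such numbers and set $\eta:=b_{N-k-2}/6$. Next we choose $R>0$ so large that the closed set
\begin{equation*}
O:=\{x\in\R^N\mid R^2-|x|^2\le6\eta\}
\end{equation*}
has two properties. Each $x\in O$ satisfies $|x|\ge2$ and $\operatorname{dist}(x,Y)>1$, and some point $x^\circ\notin O$ satisfies $\operatorname{dist}(x^\circ,Y\cup\rho)>1$. In particular
\begin{equation}\label{eq:outer}
\mathcal S(x)\subset\{\rho\}\qquad\text{for } x\in O .
\end{equation}
Let $u=(u_a)$ be the finite family consisting of the functions
\begin{equation*}
u_\sigma:=d_\sigma^2-b_\sigma\quad(\sigma\text{ a cell}),\qquad u_\infty:=R^2-|x|^2,\qquad u_*:=4\eta .
\end{equation*}

We combine them by means of a regularized minimum (cf.\ \cite[Chapter I, Lemma 5.18]{Dem}). Take an even smooth probability density $\chi$ supported in $[-\eta,\eta]$ and define, for $t=(t_a)$,
\begin{equation*}
\mu(t):=\int\min_a(t_a+s_a)\prod_a\chi(s_a)\,ds_a .
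\end{equation*}
It is immediate from the definition that $\mu$ is smooth and concave, that $\partial_a\mu\ge0$ and $\sum_a\partial_a\mu=1$, and that
\begin{equation}\label{eq:mu}
\min t-\eta\le\mu(t)\le\min t,\qquad \partial_a\mu(t)=0\ \text{ if }\ t_a>\min t+2\eta .
\end{equation}
We set
\begin{equation*}
h:=\mu\circ u\in C^1(\R^N).
\end{equation*}
An index $a$ is called \emph{active} at $x$ if $u_a(x)\le\min u(x)+2\eta$. Near $x$ the function $h$ depends only on the $u_a$ which are active at $x$. An active index satisfies $u_a(x)\le u_*+2\eta=6\eta$. Hence every active cell belongs to $\mathcal S(x)$, and $\infty$ is active only at points of $O$.

\begin{lem}\label{lem:chain}
Suppose that $h(x)\ge0$. Then
\begin{enumerate}
\item the cells which are active at $x$ are totally ordered by inclusion,
\item for each active cell $\sigma$, the function $d_\sigma$ coincides near $x$ with the distance to the affine hull of $\sigma$.
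\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:mu} we have $d_\tau(x)^2\ge b_\tau$ for all cells $\tau$. Thus (i) follows from Lemma \ref{lem:scales}. If $x_\sigma$ belonged to a proper face $\tau$ of an active cell $\sigma$, we would have $d_\tau(x)^2=d_\sigma(x)^2\le2b_\sigma<b_\tau$. Hence $x_\sigma$ lies in the relative interior of $\sigma$. The same then holds for points near $x$, which proves (ii).
\end{proof}

By (ii) the function $h$ is smooth on the open set $U:=\{h>0\}$. We choose a regular value $s\in(0,\eta)$ of $h|_U$.

\begin{prop}\label{prop:adm}
The function $\varphi:=h-s$ on $U$ is $k$-admissible.
\end{prop}

\begin{proof}
The set $K=\{h\ge s\}$ is closed in $\R^N$ and contained in $\{u_\infty\ge0\}$, so it is compact. We have $\min u(x^\circ)=4\eta$ and therefore $x^\circ\in K$.

Fix $x\in K$ and set
\begin{equation*}
\theta_a:=\partial_a\mu(u(x)),\qquad \alpha:=\sum_\sigma\theta_\sigma-\theta_\infty .
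\end{equation*}
For every $x'\in\R^N$ and every cell $\sigma$ we have
\begin{align*}
u_\sigma(x')&\le|x'-x_\sigma|^2-b_\sigma=u_\sigma(x)+(du_\sigma)_x(x'-x)+|x'-x|^2,\\
u_\infty(x')&=u_\infty(x)+(du_\infty)_x(x'-x)-|x'-x|^2 .
\end{align*}
Since $\mu$ is concave and $\theta_a\ge0$, it follows that
\begin{equation*}
h(x')-h(x)\le\sum_a\theta_a\bigl(u_a(x')-u_a(x)\bigr)\le dh_x(x'-x)+\alpha|x'-x|^2 .
\end{equation*}
This is condition (i) of Definition \ref{def:adm}.

Next we find a subspace $V$ with $\dim V\ge k+1$ such that for $v\in V$ and small $t$,
\begin{equation}\label{eq:quadratic}
\begin{aligned}
u_\sigma(x+tv)&=u_\sigma(x)+t^2|v|^2&&\text{for each active cell }\sigma,\\
u_\infty(x+tv)&=u_\infty(x)-t^2|v|^2&&\text{if $\infty$ is active}.
\end{aligned}
\end{equation}
If no cell is active we take $V:=x^\perp$. Otherwise let $\tau$ be the largest active cell, which exists by Lemma \ref{lem:chain} (i). Let $V$ be the space of vectors orthogonal to $x-x_\tau$ and to all vectors parallel to $\tau$. Then
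\begin{equation*}
\dim V\ge N-\dim\tau-1\ge k+1 .
\end{equation*}
An active cell $\sigma$ is contained in $\tau$. Hence each $v\in V$ is orthogonal to $\sigma$ and to $x-x_\sigma=(x-x_\tau)+(x_\tau-x_\sigma)$. Together with Lemma \ref{lem:chain} (ii) this gives the first line of \eqref{eq:quadratic}. If $\infty$ is active too, then $\tau=\rho$ by \eqref{eq:outer}. In this case the vector $x_\tau$ is parallel to $\tau$, so $v\perp x$ and the second line holds.

From \eqref{eq:quadratic} we obtain $h(x+tv)=h(x)+\alpha t^2|v|^2+O(t^4)$. Therefore $V\subset\ker d\varphi_x$ and condition (ii) holds.
\end{proof}

%%%%%%%
\section{The exterior of a polyhedron}\label{sec:exterior}

In this section we determine the domain $K$ of the function just constructed. The result is the following theorem, from which Theorems I and II will be deduced.

\begin{thm}\label{thm:exterior}
Let $N\ge k+3$ and let $Y\subset S^N$ be a nonempty compact polyhedron with $\dim Y\le N-k-2$. Then there is a $k$-admissible function on an open subset of $\R^N$ whose domain $K$ is homeomorphic to $E(Y)$.
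\end{thm}

We may assume that $Y$ is a simplicial complex in $\R^N$, and we keep the notation of Section \ref{sec:polyhedra}. We will compare $K$ with $E(Y)$ along the flow of a vector field.

\begin{lem}\label{lem:field}
There is a smooth vector field $\xi$ on $\R^N$ such that
\begin{enumerate}
\item $x-\xi(x)\in\sigma$ for every $x$ and every $\sigma\in\mathcal S(x)$,
\item for $x=(x_1,z)\in O$ we have $\xi(x)=(-x_1,cz)$ for some $c\in[-1,1]$, where $c=-1$ if $|z|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
At each point these conditions define a convex set of vectors. By a partition of unity it suffices to construct $\xi$ near a given point $\bar x$. Note that $\mathcal S(x)\subset\mathcal S(\bar x)$ for $x$ near $\bar x$.

If $\mathcal S(\bar x)=\emptyset$ we take $\xi(x):=-x$. Suppose that $\mathcal S(\bar x)\ne\emptyset$ and $\bar x\notin O$. By Lemma \ref{lem:scales} the family $\mathcal S(\bar x)$ is closed under intersection, so its cells have a common point $p$. We take $\xi(x):=x-p$ on a neighborhood disjoint from $O$. In the remaining case $\mathcal S(\bar x)=\{\rho\}$ by \eqref{eq:outer}. Then $x_1>0$ and $|z|<1$ near $\bar x$, and we take $\xi(x):=(-x_1,z)$. It satisfies $x-\xi(x)=(2x_1,0)\in\rho$.
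\end{proof}

We record two consequences, where derivatives of nonsmooth functions are one-sided. First, the distance to a cell $\sigma$ with respect to any norm is a convex function which vanishes on $\sigma$. Hence by (i) its derivative along $\xi$ is positive at every $x\notin\sigma$ with $\sigma\in\mathcal S(x)$. Second, (ii) gives $\langle x,\xi(x)\rangle<0$ on $O$, because there $|z|<1$ implies $x_1^2>3$. Similarly the maximum norm $|x|_\infty$ has negative derivative along $\xi$ at every $x\in O$ with $|x|_\infty>1$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:exterior}}]
Let $\varphi=h-s$ be the function of Proposition \ref{prop:adm}. Suppose that $x\notin Y\cup\rho$ and $h(x)<\eta$. Then $\min u(x)<2\eta$ by \eqref{eq:mu}, so the index $*$ is not active. Every active $u_a$ has positive derivative along $\xi$ by the remarks above. Since $\sum_a\partial_a\mu=1$, we get
\begin{equation}\label{eq:increase}
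\xi h>0\qquad\text{on }\{h<\eta\}\setminus(Y\cup\rho).
\end{equation}

Take a cube $Q:=[-T,T]^N$ with $T>R+2$ and set
\begin{equation*}
Z:=Y\cup\rho\cup(S^N\setminus\Int Q).
\end{equation*}
This polyhedron consists of $Y$ and a PL ball joined by an arc, so it collapses to $Y$. Let $f$ be the distance to $Z$ in the maximum norm on $Q$, extended by $0$ outside $Q$. Then $f$ is a PL function with zero set $Z$. By Section \ref{sec:prelim} we can take $E(Y)=\{f\ge\varepsilon\}$ for any small $\varepsilon>0$. Since $K$ is compact and disjoint from $Z$, we may assume that $f>\varepsilon$ on $K$. We also assume that $N\varepsilon^2<\eta$.

On $Q$ the function $f$ is the minimum of $T-|x|_\infty$ and of the distances to the cells in the maximum norm. Consider a point $x$ near $\{f=\varepsilon\}$. If a cell $\sigma$ attains this minimum at $x$, then $\sigma\in\mathcal S(x)$. If $T-|x|_\infty$ attains it, then $x\in O$ and $|x|_\infty>1$. Hence $f$ is strictly increasing along $\xi$ near $\{f=\varepsilon\}$.

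Now consider the compact set $C:=\{f\ge\varepsilon\}\cap\{h\le s\}$. By \eqref{eq:increase} the function $\xi h$ has a positive lower bound on $C$. So the orbit through any point of $C$ leaves $C$ in finite time in both directions. It can leave forward only through $\{h=s\}=\partial K$, and backward only through $\{f=\varepsilon\}$. Both exit times are continuous, by the strict monotonicity of $h$ and of $f$ at these sets. Thus the flow identifies $C$ with $\partial K\times[0,1]$. Therefore $E(Y)=K\cup C$ is obtained from $K$ by attaching an external collar, and it is homeomorphic to $K$.
\end{proof}

%%%%%%%
\section{Realization of homotopy types}\label{sec:homotopy}

In this section we prove Theorem I. We first represent a given homotopy type by a subcomplex of a simplex which contains the whole $(k+1)$-skeleton. Such neighborly complexes are familiar from the theory of tight polyhedra (\cite{BK97}). We write $A^{(i)}$ for the $i$-skeleton of a complex $A$.

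\begin{lem}\label{lem:tree}
Let $X$ be a finite $k$-connected simplicial complex. Then there is a finite simplicial complex $A$, simple homotopy equivalent to $X$, which has a contractible subcomplex $T$ containing $A^{(k)}$.
\end{lem}

\begin{proof}
For $k=0$ we take $A=X$ and a maximal tree $T$. Let $k\ge1$. Then $X$ is simply connected, so every homotopy equivalence with a finite complex is simple. Moreover $X$ is homotopy equivalent to a finite CW complex obtained from a point by attaching cells of dimension at least $k+1$ (\cite[Proposition 4C.1]{Hat02}). By induction it suffices to start from a pair $(A,T)$ with $T\supset A^{(k)}$ contractible, and to construct such a pair $(A',T')$ with $A'\simeq A\cup_fe^j$, where $j\ge k+1$.

We may assume that $f\colon S\to A$ is simplicial, where $S$ is an iterated barycentric subdivision of the boundary of a $j$-simplex. The complex $S$ is the boundary of a convex polytope, so it is shellable (\cite{BM71}). Removing the interior of the last facet of a shelling, we get a collapsible complex containing $S^{(k-1)}$. Arrange its elementary collapses in order of decreasing dimension and perform those which remove a simplex of dimension greater than $k$. This leaves a contractible complex $J$ with
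\begin{equation*}
S^{(k-1)}\subset J\subset S^{(k)} .
\end{equation*}

We regard simplices as sets of vertices. Let $Z$ be the union of $A$ and of the simplices $\sigma\sqcup f(\sigma)$, $\sigma\in S$, with their faces. Let $Z_k$ be the union of $T$ and of those $\sigma\sqcup f(\sigma)$ with $\dim\sigma\le k$. The simplicial retraction $Z\to A$ extending $f$ is contiguous to the identity. Hence $Z$ deformation retracts onto $A$. In the same way $Z_k$ deformation retracts onto $T$, since $f(S^{(k)})\subset T$. Also $Z^{(k)}\subset Z_k$, because any set of at most $k+1$ vertices of $\sigma\sqcup f(\sigma)$ lies in $\sigma'\sqcup f(\sigma')$ for a face $\sigma'$ of $\sigma$ with at most $k+1$ vertices.

With a new vertex $c$ we set
\begin{equation*}
A':=Z\cup(c*S),\qquad T':=Z_k\cup(c*J).
\end{equation*}
Then $A'\simeq A\cup_fe^j$ and $T'$ contains the $k$-skeleton of $A'$. The complex $T'$ is contractible, since $Z_k$, $c*J$ and their intersection $J$ are contractible.
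\end{proof}

\begin{prop}\label{prop:neighborly}
Let $X$ be a finite $k$-connected simplicial complex. For all large $N$ there is a nonempty compact polyhedron $Y\subset S^N$ with $\dim Y\le N-k-2$ such that $E(Y)$ is simple homotopy equivalent to $X$.
\end{prop}

\begin{proof}
Take $(A,T)$ as in Lemma \ref{lem:tree} and $N>\max\{\dim A+1,k+2\}$ so large that $A$ is a subcomplex of an $N$-simplex $\Delta^N$. Let $B$ be the union of $T$, the $k$-skeleton of $\Delta^N$ and all $(k+1)$-simplices of $\Delta^N$ which are not in $A$. Then $A\cap B=T$. In the simplex $\Delta^{N+1}=v*\Delta^N$ we consider
\begin{equation*}
P:=A\cup(v*B).
\end{equation*}
It contains the $(k+1)$-skeleton of $\Delta^{N+1}$ and satisfies $\dim P<N$. The cone $v*B$ and its intersection $T$ with $A$ are contractible. Hence $A\to P$ is a simple homotopy equivalence by the sum formula for Whitehead torsion.

Identify $S^N$ with $\partial\Delta^{N+1}$. Let $Y$ be the subcomplex of its barycentric subdivision spanned by the barycenters of the simplices which are not in $P$. These simplices have dimensions between $k+2$ and $N$, and they include all $N$-simplices. Hence $Y\ne\emptyset$ and $\dim Y\le N-k-2$. The second derived neighborhoods of $P$ and of $Y$ cover $S^N$ and meet along their common boundary. Thus $E(Y)$ is a regular neighborhood of $P$, and it collapses to $P$.
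\end{proof}

We can now prove Theorem I.

\begin{thm}\label{thm:homotopy}
Let $X$ be a finite $k$-connected simplicial complex and let $N\ge k+3$ be as in Proposition \textup{\ref{prop:neighborly}}. For every $n\ge N+k+1$ there is a compact smooth domain $D\subset\R^{n+1}$, simple homotopy equivalent to $X$, such that $\partial D$ is $k$-taut but not taut and $\pi_i(\partial D)\to\pi_i(D)$ is an isomorphism for $i\le n-N$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:exterior} to the polyhedron $Y$ of Proposition \ref{prop:neighborly}, and define $D$ by \eqref{eq:M} with $m:=n+1-N\ge k+2$ and $\delta$ small. By Theorem \ref{thm:rotation} the boundary $\partial D$ is $k$-taut and not taut. By Lemma \ref{lem:topology} the domain $D$ is homeomorphic to $E(Y)\times D^m$. Hence it is simple homotopy equivalent to $X$ by Chapman's theorem. The assertion on $\pi_i$ is also contained in Lemma \ref{lem:topology}.
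\end{proof}

If $X$ is a manifold we can identify the diffeomorphism type. We use the $s$-cobordism theorem: a compact smooth $h$-cobordism of dimension at least $6$ with vanishing Whitehead torsion is a product (\cite{Ker65}).

\begin{cor}\label{cor:product}
Let $X$ be a closed $k$-connected smooth manifold.
\begin{enumerate}
\item For all large $n$, the unit normal bundle of an embedding of $X$ into $\R^{n+1}$ is diffeomorphic to a $k$-taut hypersurface of $\R^{n+1}$.
\item For all large $j$, the product $X\times S^j$ is diffeomorphic to a $k$-taut hypersurface of a Euclidean space if and only if $X$ is stably parallelizable.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Triangulate $X$ and take $D$ as in Theorem \ref{thm:homotopy} with $n\ge2\dim X+5$. In this range the normal bundle does not depend on the embedding. A simple homotopy equivalence $X\to D$ is homotopic to a smooth embedding into $\Int D$. Let $D_0\subset\Int D$ be a closed tubular neighborhood of its image and set $W:=D\setminus\Int D_0$. Since the codimension is at least $3$, the inclusions $\partial D_0\to W\to D$ induce isomorphisms on $\pi_1$. So does $\partial D\to D$ by Theorem \ref{thm:homotopy}. Excision and Poincar\'e duality in the universal covering show that $W$ is an $h$-cobordism. By the sum formula its torsion is that of $D_0\to D$, which vanishes. Hence $\partial D$ is diffeomorphic to $\partial D_0$.

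(ii) If $X$ is stably parallelizable, its normal bundle in high codimension is trivial and (i) applies. Conversely a closed hypersurface of a Euclidean space is stably parallelizable. Restricting the tangent bundle of $X\times S^j$ to $X\times\{\mathrm{pt}\}$, we see that $X$ is stably parallelizable.
\end{proof}

For example, Corollary \ref{cor:product} (ii) with $k=0$ applies to every closed connected orientable manifold of dimension $2$ or $3$, including the hyperbolic ones.

%%%%%%%
\section{Hypersurfaces of a fixed dimension}\label{sec:fixed}

The dimension in Theorem \ref{thm:homotopy} depends on $X$. In this section we fix the dimension and prove Theorems II and III. The following lemma comes from a known way of splitting $S^4$ along a union of two unlinks (cf.\ \cite{Lic04}). We include the argument.

\begin{lem}\label{lem:four}
For every finitely presented group $G$ there is a nonempty compact polyhedron $Y\subset S^4$ with $\dim Y\le2$ and $\pi_1(E(Y))\cong G$.
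\end{lem}

\begin{proof}
Fix a finite presentation of $G$. Take an unlink $\Lambda_1\subset S^3$ with one component for each generator, so that $\pi_1(S^3\setminus\Lambda_1)$ is the free group on the generators. Take a link $\Lambda_2\subset S^3\setminus\Lambda_1$ whose components represent the conjugacy classes of the relators. In a diagram of $\Lambda_1\cup\Lambda_2$ we may change crossings of $\Lambda_2$ with itself without changing these classes. Hence we may assume that $\Lambda_2$ is an unlink as well.

Write $S^4=B_1\cup B_2$, where the $4$-balls $B_i$ have common boundary $S^3$. Let $H_i$ be a thin product neighborhood of a standard system of disjoint discs in $B_i$ bounded by $\Lambda_i$. The closure $B_i'$ of $B_i\setminus H_i$ is a $4$-ball with $1$-handles, and $\pi_1(B_i')$ is identified with $\pi_1(S^3\setminus\Lambda_i)$ by inclusion. The manifolds
\begin{equation*}
W_1:=B_1'\cup H_2,\qquad W_2:=B_2'\cup H_1
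\end{equation*}
cover $S^4$ and meet along their common boundary. The first is obtained from $B_1'$ by attaching $2$-handles along $\Lambda_2$, so $\pi_1(W_1)\cong G$. The second has only handles of index at most $2$, so it is a regular neighborhood of a polyhedron $Y$ of dimension at most $2$. Then $E(Y)=W_1$.
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ be a finitely presented group and $n\ge5$. Then there is a smooth closed connected hypersurface $M\subset\R^{n+1}$ with the STPP and with $\pi_1(M)\cong G$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:exterior} with $N=4$ and $k=0$ to the polyhedron of Lemma \ref{lem:four}. Then apply Theorem \ref{thm:rotation} with $m=n-3\ge2$. The resulting hypersurface $M$ is $0$-taut, and $\pi_1(M)\cong\pi_1(K)\cong G$ by Lemma \ref{lem:topology}.
\end{proof}

\begin{rem}
If $G$ is a nontrivial perfect group, then the manifold $M$ admits no taut embedding at all, over any coefficient field. Indeed its first Betti number vanishes, while every Morse function on it has a critical point of index $1$.
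\end{rem}

Finally we prove Theorem III in a more precise form.

\begin{thm}\label{thm:finite}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}
\item If $n\le2k+2$, then only finitely many diffeomorphism types of closed connected $n$-manifolds admit a $k$-taut embedding into a Euclidean space.
\item If $n\ge2k+3$, then for every $r\ge1$ the connected sum of $r$ copies of $S^{n-k-2}\times S^{k+2}$ has an embedding into $\R^{n+1}$ which is $k$-taut and not $(k+1)$-taut.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:duality} such an embedding is taut. Hence the assertion follows from the theorem of Wiesendorf quoted in the Introduction.

(ii) Set $N:=n-k-1\ge k+2$ and $m:=k+2$, and apply Theorem \ref{thm:rotation} to Example \ref{ex:cheese}. We obtain a hypersurface $M\subset\R^{n+1}$ which is $k$-taut and not $(k+1)$-taut. The ball with $r$ holes is a boundary connected sum of $r$ copies of $S^{N-1}\times[0,1]$. By Lemma \ref{lem:topology} the domain $D$ is therefore a boundary connected sum of $r$ copies of $S^{N-1}\times D^{m+1}$. Its boundary is the stated connected sum.
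\end{proof}

The manifolds in (ii) have different Betti numbers for different $r$, so Theorem III follows. In particular infinitely many closed $3$-manifolds embed into $\R^4$ with the STPP, whereas only seven admit a taut embedding.

We end with the cases which our method leaves open. In dimension $3$ it realizes all finitely generated free groups. In dimension $4$ it realizes the fundamental group of the complement of any link or finite graph in $S^3$, by Theorem \ref{thm:exterior} with $N=3$. We do not know the complete list of fundamental groups in these two dimensions. Also, the hypersurfaces obtained from Example \ref{ex:cheese} and Proposition \ref{prop:adm} are not real analytic, since $\varphi$ is constant on a nonempty open set. We do not know whether Theorems I and II hold for real analytic hypersurfaces.

\end{document}
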